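\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bS}{\bar S}
\newcommand{\bT}{\bar T}
\newcommand{\brf}{\bar f}
\newcommand{\Jac}{{\rm Jac}}

\begin{document}

\title{A Short Proof of the Conductor Theorem for Crossed Product Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T=S^f*G$ be a hereditary crossed product of a finite group over a
discrete valuation ring, with $S/S^G$ residually separable. A theorem of
Ginosar, which extends work of Williamson, says that the inertia subgroup is
abelian and that $T$ lies in exactly $|H_f|$ maximal orders, where $H_f$ is
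the conductor subgroup. We give a short proof that assumes no earlier result
on crossed product orders. One determinant shows that the wild inertia spans
a field in the residue algebra. It follows that a prime element of $S$
permutes the primitive central idempotents of that algebra cyclically. The
Lagrange resolvents of these idempotents form a copy of $H_f$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a discrete valuation ring (DVR) $S$ with prime element $w$, normalized
valuation $v$, quotient field $L$ and residue field $\bS$ of characteristic
$p\geq 0$. Let $G$ be a finite group of automorphisms of $S$, and assume
throughout that $\bS$ is separable over the residue field of $R:=S^G$. A
normalized cocycle $f\in Z^2(G,S^*)$ defines the crossed product
\begin{equation}
T:=S^f*G=\bigoplus_{g\in G}SU_g,\qquad
U_gs=g(s)U_g,\quad U_gU_h=f(g,h)U_{gh},
\end{equation}
an $R$-order whose quotient ring $L^f*G$ is central simple. Reducing modulo
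$w$ gives $\bT:=T/wT=\bS^{\brf}*G$. The inertia subgroup $G_I$ consists of
the elements of $G$ that fix $\bS$ pointwise.

\begin{question}\label{Q}
If $T$ is hereditary, how many maximal $R$-orders contain it?
\end{question}

For tamely ramified $S/R$, Williamson \cite[Theorem 2.5]{W63} found this
number to be the order of the {\it conductor} $H_f$. This is the largest
subgroup $N\subseteq G_I$, normal in $G$, for which
$[\brf]\in H^2(G,\bS^*)$ is inflated from $G/N$. Related results over local
fields, expressed through the Schur index, appear in \cite{J,CW}. Ginosar
\cite{G} answered Question \ref{Q} without the tameness hypothesis by proving
the following two theorems.

\begin{thmA}
If $T$ is hereditary, and in particular if it is maximal, then $G_I$ is
abelian.
\end{thmA}

\begin{thmB}
If $T$ is hereditary, then the conductor $H_f$ exists, and exactly $|H_f|$
maximal $R$-orders of $L^f*G$ contain $T$. Moreover, $T$ is maximal precisely
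when it is hereditary and $H_f=1$.
\end{thmB}

The proof in \cite{G} starts from the heredity criterion of Braun, Ginosar
and Levy \cite[Theorem A]{BGL} and the semisimplicity criterion of Aljadeff
and Robinson \cite[Theorem 2]{AR}. It then introduces the largest subgroup
$\Gamma_f\subseteq G_I$ on which $\brf$ splits, and lists the primitive
idempotents of $\bS^{\brf}G_I$ by means of \cite{W63}. Their $G$-orbits are
counted with a cohomological map into
$H^1(G/\Gamma_f,\hom(\Gamma_f,\bS^*))$.

The present note proves Theorems A and B with none of these tools. What is
needed from the two criteria is obtained directly, in Propositions
\ref{field} and \ref{cycle}. The orbit count is avoided altogether: we take
the central idempotents of $\bT$, without computing them, and build the
conductor out of them. Apart from textbook algebra and ramification theory,
we quote only Theorem \ref{orders}, which concerns arbitrary orders and
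translates between maximal ideals and maximal orders. Section \ref{ded}
carries the result over to Dedekind domains.

The statements are not new, and the ingredients have classical sources. The
determinant in Proposition \ref{field} adapts the reduced norm bound on the
ramification index of a division algebra \cite[\S\S12--13]{Re}. Proposition
\ref{cycle} adapts the usual proof that $L^f*G$ is simple, and the cyclic
permutation it yields is familiar from the theory of hereditary orders
\cite{H63}, \cite[\S39]{Re}. The equivariance \eqref{equiv} is also used in
\cite{G}. Finally, Williamson \cite{W68} characterized, for complete $R$ and
arbitrary ramification, the crossed products with radical $wT$. To our
recollection that paper also counts their maximal ideals and treats heredity
in the residually separable case, so that it overlaps with \cite{BGL,G}; we
have not checked this against its full text.

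\section{Heredity and the Inertia Subgroup}

We rely on two general facts about orders.

\begin{theorem}\label{orders}
Let $\Lambda$ be an order over a DVR in a central simple algebra.
\begin{enumerate}
\item \cite[Theorem 2.3]{AG} $\Lambda$ is maximal exactly when it is
hereditary and has only one maximal two-sided ideal.
\item \cite[Theorem 1.7]{H63} If $\Lambda$ is hereditary and has $r$ maximal
two-sided ideals, then it lies in exactly $r$ maximal orders.
\end{enumerate}
\end{theorem}

For $g\in G$, let $\theta(g)\in\bS^*$ be the residue of $g(w)/w$. Then
$\theta(gh)=\theta(g)\,g(\theta(h))$, so $\theta$ is a homomorphism on
$G_I$. Applying $\theta$ to $(g\sigma g^{-1})g=g\sigma$ gives
\begin{equation}\label{equiv}
\theta(g\sigma g^{-1})=g(\theta(\sigma)),\qquad g\in G,\ \sigma\in G_I.
\end{equation}
Put $P:=\ker(\theta|_{G_I})$. By ramification theory
\cite[Chapter V, \S10]{ZS}, $P$ is a $p$-group (trivial if $p=0$), and
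residual separability implies that $L/L^P$ is totally ramified:
\begin{equation}\label{total}
v(a)\in|P|\,\mathbb Z\qquad\text{for all } 0\neq a\in L^P.
\end{equation}

The next lemma is standard (compare \cite[Theorem 7.2.8]{MR}).

\begin{lemma}\label{sub}
Let $D$ be a subgroup of $G$ and let $\Lambda:=S^f*D$. Then
$w\Lambda\subseteq\Jac(\Lambda)$. If $T$ is hereditary, so is $\Lambda$.
\end{lemma}

\begin{proof}
A simple $\Lambda$-module $X$ is finitely generated over $S$. By Nakayama's
lemma its $\Lambda$-submodule $wX$ is proper, hence zero. This gives the
first claim.

Write $T=\Lambda\oplus T'$ as $\Lambda$-bimodules, where
$T':=\bigoplus_{g\notin D}SU_g$. For a left ideal $J$ of $\Lambda$, the left
ideal $TJ=J\oplus T'J$ is projective over $T$. As $T$ is free over $\Lambda$,
both $TJ$ and its summand $J$ are projective over $\Lambda$.
\end{proof}

Let $F:=\bigoplus_{\sigma\in P}\bS U_\sigma\subseteq\bT$, an $\bS$-algebra of
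dimension $|P|$.

\begin{proposition}\label{field}
If $T$ is hereditary, then $F$ is a field, purely inseparable over $\bS$.
\end{proposition}

\begin{proof}
We may assume $p>0$. Let $\Omega$ be the perfect closure of $\bS$. Raising to
the power $|P|$ is bijective on $\Omega^*$, so $H^2(P,\Omega^*)=0$ and
$\Omega\otimes_{\bS}F$ is isomorphic to the group algebra $\Omega P$. Its
augmentation restricts to an $\bS$-algebra map $\alpha:F\to\Omega$ whose
kernel is nilpotent and whose image is a field. We must show that $\alpha$ is
injective.

Let $\Lambda:=S^f*P$, and let $J$ be the kernel of $\Lambda\to F\to\Omega$.
By Lemma \ref{sub}, $\Lambda$ is a local ring with radical $J$, and $J$ is a
projective left $\Lambda$-module. Hence $J$ is free. It has the same $S$-rank
as $\Lambda$, so $J=\Lambda y$ for some $y$.

Right multiplication by $y$ is an endomorphism of the free left $S$-module
$\Lambda$ with cokernel $\alpha(F)$. Its determinant $\delta$ therefore
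satisfies
\[
v(\delta)=\dim_{\bS}\alpha(F).
\]
Let $(a_{\tau\nu})$ be its matrix, so that
$U_\tau y=\sum_{\nu\in P}a_{\tau\nu}U_\nu$. For $\sigma\in P$ we get
\[
(U_\sigma U_\tau)y=\sum_{\nu\in P}\sigma(a_{\tau\nu})\,U_\sigma U_\nu .
\]
Computing the determinant in the basis $\{U_\sigma U_\tau\}_{\tau\in P}$ thus
gives $\delta=\sigma(\delta)$. By \eqref{total}, the positive integer
$\dim_{\bS}\alpha(F)$ is a multiple of $|P|=\dim_{\bS}F$. So $\alpha$ is
injective.
\end{proof}

\begin{proof}[Proof of Theorem A]
Maximal orders are hereditary by Theorem \ref{orders}(1), so let $T$ be
hereditary. For $\sigma\in G_I$, conjugation by $U_\sigma$ is an
$\bS$-automorphism of $F$. A purely inseparable extension has only the
trivial automorphism, whence
\begin{equation}\label{commute}
U_\sigma x=xU_\sigma,\qquad \sigma\in G_I,\ x\in F.
\end{equation}
In particular $P$ is central in $G_I$. The quotient $G_I/P$ embeds in
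$\bS^*$ and so is cyclic. Therefore $G_I$ is abelian.
\end{proof}

For hereditary $T$ we may now write $G_I=P\times C$, where $C$ consists of
the elements of $G_I$ whose order is invertible in $\bS$. The character
$\theta$ is injective on $C$. Thus $C$ is a cyclic normal subgroup of $G$,
and all its subgroups are normal in $G$.

\section{The Central Idempotents of $\bS^{\brf}*G$}

In this section $T$ is hereditary.

\begin{definition}\label{cond}
A subgroup $N\subseteq G_I$ is {\it admissible} if it is normal in $G$ and
$[\brf]$ lies in the image of the inflation
$H^2(G/N,\bS^*)\to H^2(G,\bS^*)$. An admissible subgroup that contains all
the others is called the {\it conductor} and denoted by $H_f$.
\end{definition}

Subsection \ref{lift} restates admissibility inside $\bT$. In subsection
\ref{count} we construct the conductor and read off its order.

\subsection{}\label{lift}
The group $E:=\bigcup_{g\in G}\bS^*U_g$ is the extension of $G$ by $\bS^*$
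with class $[\brf]$. Recall that inflation of classes corresponds to
pull-back of extensions.

\begin{lemma}\label{infl}
A subgroup $N\subseteq G_I$ that is normal in $G$ is admissible if and only
if there are elements $V_\sigma\in\bS^*U_\sigma$, $\sigma\in N$, such that
\begin{equation}\label{V}
V_\sigma V_\tau=V_{\sigma\tau},\qquad
U_gV_\sigma U_g^{-1}=V_{g\sigma g^{-1}},\qquad
\sigma,\tau\in N,\ g\in G.
\end{equation}
\end{lemma}

\begin{proof}
Since $N$ acts trivially on $\bS$, such a family is the same as a normal
subgroup $V\lhd E$ that maps isomorphically onto $N$. Given $V$, the quotient
$E/V$ is an extension of $G/N$ by $\bS^*$ whose pull-back to $G$ is $E$.
Conversely, if $E$ is a pull-back $E'\times_{G/N}G$, take $V=\{1\}\times N$.
\end{proof}

\subsection{}\label{count}
The automorphism $x\mapsto w^{-1}xw$ of $T$ induces an automorphism $\varphi$
of $\bT$. For $x=\sum_g a_gU_g\in\bT$ and $s\in\bS$ we have
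\begin{equation}\label{two}
\varphi(x)=\sum_g\theta(g)a_gU_g,\qquad
xs-sx=\sum_g\bigl(g(s)-s\bigr)a_gU_g.
\end{equation}
By the second formula, an element that commutes with $\bS$ is supported on
$G_I$.

\begin{proposition}\label{cycle}
The ring $\bT$ is semisimple, and $\varphi$ permutes its primitive central
idempotents in a single cycle.
\end{proposition}

\begin{proof}
We claim that a nonzero $\varphi$-stable two-sided ideal $I$ equals $\bT$.
Choose $0\neq x\in I$ with support of least size. After multiplying by some
$U_g^{-1}$, we may assume that the support contains $1$. By \eqref{two}, the
elements $xs-sx$ ($s\in\bS$) and $\varphi(x)-x$ of $I$ have smaller support,
so they vanish. Hence $x$ is supported on $\ker(\theta|_{G_I})=P$. By
Proposition \ref{field} it is a unit, and the claim follows.

The radical of the artinian ring $\bT$ is proper and $\varphi$-stable, so it
is zero. The sum of the simple components in one $\varphi$-orbit is nonzero
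and $\varphi$-stable, so it is all of $\bT$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Number the primitive central idempotents of $\bT$ as $e_i$,
$i\in\mathbb Z/r$, with $\varphi(e_i)=e_{i+1}$. Since $wT\subseteq\Jac(T)$,
the order $T$ has $r$ maximal two-sided ideals. By Theorem \ref{orders}, all
of Theorem B follows once we show that $H_f$ exists and has order $r$.

The $e_i$ commute with $\bS$, so they are supported on $G_I$. By \eqref{two}
they are fixed by $\varphi^{|C|}$, and hence $r$ divides $|C|$. Let $H$ be
the subgroup of order $r$ in $C$. We show that $H$ is the conductor.

\smallskip
{\it $H$ is admissible.} For $\sigma\in H$ we have $\theta(\sigma)^r=1$, so
we may form the Lagrange resolvent
\[
V_\sigma:=\sum_{i\in\mathbb Z/r}\theta(\sigma)^{-i}e_i .
\]
The $e_i$ are orthogonal idempotents with sum $1$, which gives
$V_\sigma V_\tau=V_{\sigma\tau}$ and $V_\sigma^r=1$. They are central, so
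\eqref{equiv} gives $U_gV_\sigma U_g^{-1}=V_{g\sigma g^{-1}}$. By Lemma
\ref{infl} it remains to check that $V_\sigma\in\bS^*U_\sigma$.

Now $V_\sigma$ is supported on $G_I$ and
$\varphi(V_\sigma)=\theta(\sigma)V_\sigma$. By \eqref{two} its support lies
in the coset $P\sigma$, that is, $V_\sigma=xU_\sigma$ with $x\in F$. From
$V_\sigma^r=1$ and \eqref{commute} we get $x^r=U_\sigma^{-r}\in\bS^*$. Since
$r$ is invertible in $\bS$, the element $x$ is separable over $\bS$. It is
also purely inseparable, so $x\in\bS^*$.

\smallskip
{\it $H$ contains every admissible subgroup $N$.} Let
$\{V'_\sigma\}_{\sigma\in N}$ be a family as in Lemma \ref{infl}. If
$\sigma\in N\cap P$, then $V'_\sigma$ is a $|P|$-th root of unity in the
field $F$, so $V'_\sigma=1$ and $\sigma=1$. Thus $\theta$ embeds $N$ in
$\bS^*$. It follows that $|N|$ is invertible in $\bS$ and that
$N\subseteq C$. By \eqref{V},
\[
\eta:=\frac1{|N|}\sum_{\sigma\in N}V'_\sigma
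\]
is an idempotent commuting with every $U_g$. It also commutes with $\bS$, so
it is central. Being a sum of some of the $e_i$, it is fixed by $\varphi^r$.
Comparing coefficients by means of \eqref{two} yields $\theta(\sigma)^r=1$,
hence $\sigma^r=1$, for all $\sigma\in N$. Therefore $N\subseteq H$.
\end{proof}

Inverting the resolvents gives
$e_i=\frac1r\sum_{\sigma\in H_f}\theta(\sigma)^iV_\sigma$. So the conductor
is simply the support of any primitive central idempotent of $\bT$.

\section{An Extension to Dedekind Domains}\label{ded}

As in \cite[Section 4]{G}, one may allow $S$ to be a Dedekind domain such
that $R=S^G$ is a DVR and $S/R$ is residually separable. We follow the Morita
argument given there, with localization in place of completion. The ring $S$
is now a semilocal principal ideal domain, and $G$ permutes its maximal
ideals transitively. Fix one of them, $M$, with stabilizer $D$. The previous
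sections apply to $T_1:=(S_M)^f*D$.

\begin{theorem}
The orders $T$ and $T_1$ have equally many maximal two-sided ideals, and one
is hereditary if and only if the other is. Hence Theorems A and B hold for
$T$, with the inertia subgroup and the conductor of $T_1$.
\end{theorem}

\begin{proof}
Let $w$ now generate $\Jac(S)$. Lemma \ref{sub} holds with the same proof.
Let $e\in S/wS$ be the primitive idempotent belonging to $M$. Its distinct
$G$-conjugates add up to $1$, so $e$ generates $\bT:=T/wT$ as a two-sided
ideal. Thus $\bT$ is Morita equivalent to
\[
e\bT e\simeq(S/M)^{\brf}*D\simeq T_1/wT_1,
\]
and the numbers of maximal ideals agree.

If $T$ is hereditary, so is $S^f*D$ by Lemma \ref{sub}. Since $M$ is the only
prime of $S$ above $M\cap S^D$, the ring $T_1$ is a central localization of
$S^f*D$ and is hereditary too. Conversely, if $T_1$ is hereditary, then $\bT$
is semisimple by Proposition \ref{cycle} and the Morita equivalence. So
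$\Jac(T)=Tw$ is a free left $T$-module, and an order over a DVR with
projective radical is hereditary \cite[Corollary to Theorem 2.2]{AG}. The
last assertion follows from Theorem \ref{orders}.
\end{proof}

\end{document}
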